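# Lifetimes of bumps in stochastic neural fields: One law across the saddle-node

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a bump survives in a noisy neural field on a ring when the firing threshold lies at a small distance $\delta$ from a saddle-node bifurcation. The firing rate may be smooth or a Heaviside function, and reversibility is not assumed. We prove one formula for the mean residence time near the critical bump, with relative error tending to zero as $\delta$ and the noise amplitude $\sigma$ tend to zero at arbitrary relative rates. It covers deterministic bottlenecks, the critical window and exponentially rare escapes, and we find the limit law in each case. For Heaviside rates we follow the bump to extinction and compute the activation barrier to second order. This shows that the usual quadratic amplitude equation fails below the bifurcation once $|\delta|$ reaches $\sigma^{4/5}$. The proof traps the bump amplitude between two scalar processes built from the Hamiltonian equations of large deviation theory.

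## 1. Introduction

Neural fields describe cortex as a continuum of populations coupled by a nonlocal synaptic kernel [1, 18]. Their localized steady states, called bumps, model the activity that holds a location in working memory. Noise degrades such a memory in two ways: it moves the bump, and it can destroy it. The motion has both a formal [13] and a rigorous [11, 15] theory, built on linear stability. Destruction is most likely near the saddle-node where that stability is lost, and it is the subject of this paper.

On the ring $\Omega=\mathbb R/2\pi\mathbb Z$ we consider
$$
du=\big[-u+w*f(u-\theta)\big]dt+\sigma\,d\mathcal W,\qquad \theta=\theta_c+\delta. \tag{1.1}
$$
The Wiener process $\mathcal W$ has covariance $C(x-y)\min(t,t')$. The functions $w$ and $C$ are even and $C^\infty$. The firing rate $f$ is either $C^\infty$ or the Heaviside function $H$. At the threshold $\theta_c$, a stable and an unstable bump merge into a critical bump $U_c$.

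Kilpatrick [12] studied this problem by a formal expansion with $\delta=\mu\varepsilon^2$ and $\sigma=\varepsilon^{5/2}$. He replaced (1.1) by an amplitude equation of the form
$$
d\xi=-(A\delta+B\xi^2)\,dt+\sigma\sqrt D\,dZ, \tag{1.2}
$$
with $Z$ a Brownian motion, and approximated the lifetime by its passage time. The scalar problem is well understood [17]. Giacomin and Merle [8] proved a limit law in the window $\delta=O(\sigma^{4/3})$, and Hathcock and Sethna [10] expressed the mean through Airy functions.

Passing from (1.2) back to (1.1) is harder. Below the bifurcation the lifetime can be exponentially long, so small errors in the reduction change it by large factors. The field is also infinite dimensional, translation invariant and in general not reversible. Kuehn and Riedler [14] developed large deviation estimates for neural fields and pointed out the difficulty of finding sharp rates.

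We prove (Theorem 1) that a bump started slightly wider than $U_c$ stays near the translates of $U_c$ for a time $\tau$ with
$$
\mathbb E\tau=(1+o(1))\,\pi^2t_\sigma\big[\mathrm{Ai}(-m)^2+\mathrm{Bi}(-m)^2\big],\qquad t_\sigma=\Big(\frac{2}{DB^2\sigma^2}\Big)^{1/3}, \tag{1.3}
$$
as $(\sigma,\delta)\to(0,0)$ in any manner. Here
$$
m=AB\,\delta\,t_\sigma^2\quad(\delta\ge0),\qquad m=-\Big(\frac{3V(\delta)}{4\sigma^2}\Big)^{2/3}\quad(\delta<0), \tag{1.4}
$$
and $V(\delta)$ is an activation barrier of the full field. Section 2 constructs $V$ and expands it for $f=H$. Section 3 proves (1.3), finds the limit laws, and transfers the results to the extinction time (Theorem 2).

## 2. Bumps and barriers near the saddle-node

### 2.1. The critical bump

Write $b(u)=-u+w*f(u-\theta)$ and $T_\Delta u=u(\cdot-\Delta)$. Let $\|\cdot\|_j$ be the norm of $H^j(\Omega)$, let $\|\cdot\|=\|\cdot\|_9$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ duality. We assume a generic saddle-node that is excited by the noise.

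- **(H1)** At $\delta=0$ there is an even stationary solution $U_c$ of least period $2\pi$. If $f=H$, then $U_c-\theta_c$ has exactly two zeros $\pm a_c$, both simple, and is positive between them.
- **(H2)** The operator $\mathcal L=b'(U_c)$ has a zero eigenvalue of algebraic multiplicity two, with eigenfunctions $\partial_xU_c$ and an even function $\psi_e$. The rest of its spectrum has negative real part.
- **(H3)** Let $\varphi_o,\varphi_e$ be the odd and even null vectors of $\mathcal L^*$ with $\langle\varphi_o,\partial_xU_c\rangle=\langle\varphi_e,\psi_e\rangle=1$. The following numbers are positive:
$$
A=-\langle\varphi_e,\partial_\delta b(U_c)\rangle,\qquad B=-\tfrac12\langle\varphi_e,b''(U_c)[\psi_e,\psi_e]\rangle,\qquad D=\langle\varphi_e,C*\varphi_e\rangle .
$$

The jump of $H$ causes no singularity near $U_c$. There the implicit function theorem gives two edges $x_\pm(u,\delta)$. With $W(x)=\int_0^xw$,
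$$
b(u)=-u+W(\cdot-x_-)-W(\cdot-x_+),\qquad b'(u)\zeta=-\zeta+\sum_\pm\frac{w(\cdot-x_\pm)\,\zeta(x_\pm)}{|\partial_xu(x_\pm)|}. \tag{2.1}
$$
Since $H^j\subset C^{j-1}$, the following holds for both kinds of firing rate.

- The map $b$ is $C^4$ in $(u,\delta)$, on $H^9$ and on $H^{13}$.
- The map $(u,h,\delta)\mapsto b'(u)^*h$ is $C^4$ from $H^{13}\times H^{-5}\times\mathbb R$ to $H^{-5}$.
- The operator $\mathcal L+I$ maps $H^1$ boundedly into every $H^j$. Thus (H2) does not depend on the index $j\ge1$, and $\varphi_o,\varphi_e\in H^{-1}$.

In particular, (1.1) has a unique solution while it stays near $\mathcal B=\{T_\Delta U_c:\Delta\in\Omega\}$.

For $f=H$, we verify the hypotheses under a condition of Amari's type.

- **(A)** There is $x_0<2\pi/3$ with $w'<0$ on $(0,x_0]$, $w(x_0)=0$ and $w\le0$ on $[x_0,\pi]$. Moreover $C(0)+C(x_0)>0$.

Put $w_0=w(0)$, $a_c=x_0/2$, $\theta_c=W(x_0)$ and $U_c=W(\cdot+a_c)-W(\cdot-a_c)$. Then $\partial_xU_c<0$ on $(0,a_c]$. Since $w_+=\max(w,0)$ is nonincreasing on $[0,\pi+a_c]$,
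$$
\int_{-a}^aw_+(x-y)\,dy\le W(2a)\qquad(0<a\le a_c,\quad a\le|x|\le\pi), \tag{2.2}
$$
with strict inequality for $|x|>a$. This gives (H1).

By (2.1) and $w(2a_c)=0$, the operator $\mathcal L+I$ is a projection of rank two. This gives (H2), with
$$
\psi_e=\frac{w(\cdot-a_c)+w(\cdot+a_c)}{w_0},\qquad\varphi_e=\chi_{a_c},\qquad\text{where }\ \langle\chi_a,\zeta\rangle=\frac{\zeta(a)+\zeta(-a)}2 .
$$
An even profile of half-width $a$ satisfies $b(u)(a)=W(2a)-\theta$. For $u=U_c+s\psi_e$ we have $a=a_c+s/w_0+O(s^2+|\delta|)$ and $b(u)=O(s^2+|\delta|)$. So $b(u)(a_c)$ and $W(2a)-\theta$ have the same $\delta$ and $s^2$ terms, and (H3) holds with
$$
A=1,\qquad B=\frac{2|w'(x_0)|}{w_0^2},\qquad D=\frac{C(0)+C(x_0)}2. \tag{2.3}
$$

This $B$ is twice the value in the arXiv version of [12], to which all our comparisons refer. The kernel $w=\cos x$ confirms the factor. Its bumps are $2\sin a\cos x$ with $\sin2a=\theta$. They equal $U_c\pm\sqrt{|\delta|/2}\,\psi_e+O(\delta)$, which requires $B=2$.

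### 2.2. An uphill path through the bottleneck

Freidlin–Wentzell theory [7] describes escape by the equations $\dot u=b(u)+C*P$ and $\dot P=-b'(u)^*P$, at zero energy $\langle P,b\rangle+\frac12\langle P,C*P\rangle=0$. We write $P$ as a multiple of a vector $h$ with $\langle h,\psi_e\rangle=1$, and eliminate the multiple using the energy. This suggests the system
$$
\dot u=b(u)-2\frac{\langle h,b(u)\rangle}{\langle h,C*h\rangle}\,C*h,\qquad \dot h=-b'(u)^*h+\langle h,b'(u)\psi_e\rangle h. \tag{2.4}
$$
It is a $C^4$ vector field on even pairs $(u,h)\in H^{13}\times H^{-5}$ with $\langle h,\psi_e\rangle=1$.

At $\delta=0$ the point $(U_c,\varphi_e)$ is an equilibrium. Because $\mathcal L^*\varphi_e=0$ and $\mathcal L\psi_e=0$, the linearization there is block triangular. One diagonal block is $\mathcal L$ on even functions. The other is $-\mathcal L^*$ on the even annihilator of $\psi_e$. Hence zero is a simple eigenvalue, and the remaining spectrum is bounded away from the imaginary axis.

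Under these conditions, the center manifold theorem with parameters [9, Ch. 2, Thm. 3.3] gives a locally invariant curve $(U_s,h_s)$. It is $C^4$ in $(s,\delta)$ and contains every orbit that stays near the equilibrium for all time. It satisfies
$$
U_s=U_c+s\psi_e+O(s^2+|\delta|),\qquad h_s=\varphi_e+O(|s|+|\delta|).
$$
Define
$$
p_s=\frac{h_s}{\langle h_s,\partial_sU_s\rangle},\qquad\beta(s)=\frac{\langle p_s,b(U_s)\rangle}{\langle p_s,C*p_s\rangle}.
$$
If $\dot s=v(s)$ is the flow on the curve, invariance gives
$$
v\,\partial_sU_s=b(U_s)-2\beta\,C*p_s,\qquad v\,\partial_sp_s+b'(U_s)^*p_s\in\mathbb R\,p_s. \tag{2.5}
$$
Pairing the first identity with $p_s$ shows that $v=-\beta\langle p_s,C*p_s\rangle$.

The function $\beta$ is $C^3$ in $(s,\delta)$. Since $b(U_s)=O(s^2+|\delta|)$ and $\mathcal L^*\varphi_e=0$, Taylor's formula gives
$$
D\beta(s)=-A\delta-Bs^2+O(|s|^3+|s\delta|+\delta^2). \tag{2.6}
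$$
For small $\delta<0$, it therefore has two small zeros $s_-<s_+$. By (2.5) they correspond to the two stationary bumps. The orbit from $s_+$ to $s_-$ lies on every center manifold, so it involves no choices. We define the **barrier** by
$$
V(\delta)=2\int_{s_-}^{s_+}\beta(s)\,ds=(1+o(1))\,V_0|\delta|^{3/2},\qquad V_0=\frac{8A^{3/2}}{3D\sqrt B}. \tag{2.7}
$$
This is the action $\frac12\int\langle P,C*P\rangle dt$ of that orbit, with $P=-2\beta p_s$. In particular, (1.4) gives $m=(1+o(1))AB\delta t_\sigma^2$ for either sign of $\delta$.

### 2.3. The barrier for Heaviside firing rates

Let $f=H$, assume (A), and let $\delta=-d<0$. Parametrize the curve by the half-width $a$ of $U$, and renormalize $h$ so that $\langle h,1\rangle=1$. Put
$$
g=W(2a)-\theta,\qquad\alpha=-\partial_xU(a),\qquad\nu=\dot a,\qquad\Sigma(\ell)=C(0)+C(\ell).
$$
Between $s_-$ and $s_+$ we have $a-a_c=O(d^{1/2})$, while $g$, $\nu$ and $b=b(U)$ are $O(d)$.

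By (2.1), $b'(U)^*h=-h+\omega\chi_a$, where $\omega=2(w*h)(a)/\alpha=1+O(d^{1/2})$. The second relation in (2.5), with its multiplier fixed by $\langle h,1\rangle=1$, becomes
$$
\nu\,\partial_ah=\omega(h-\chi_a).
$$
At the saddle-node $\nu=\partial_a\nu=0$, so differentiation gives $\partial_ah=\partial_a\chi_a$ there. Consequently
$$
h=\chi_a+\nu\,\partial_a\chi_a+O(d^{3/2}).
$$

Next, $U(a)=\theta$ implies $(\partial_aU)(a)=\alpha$. Evaluating the first equation of (2.4) at $x=a$ gives $\nu\alpha=-g+O(d^2)$, so $\nu=-g/w_0+O(d^{3/2})$. We also have $\alpha=w_0-w(2a)+\partial_xb(a)$ by (2.1), and $\partial_aU=w_0\psi_e+O(d^{1/2})$. It follows that
$$
\begin{aligned}
\langle h,b\rangle&=g\,\big[1-\partial_xb(a)/w_0\big]+O(d^{5/2}),\\
\langle h,\partial_aU\rangle&=w_0-w(2a)+\partial_xb(a)-g\,w'(x_0)/w_0+O(d^{3/2}),\\
\langle h,C*h\rangle&=\tfrac12\Sigma(2a)-g\,C'(x_0)/w_0+O(d^{3/2}).
\end{aligned}
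$$
Now $\beta\,ds=\langle h,b\rangle\langle h,\partial_aU\rangle\langle h,C*h\rangle^{-1}da$, and the unknown $\partial_xb(a)$ cancels in this product. Let $\ell_u<\ell_s$ be the roots of $W(\ell)=\theta$ near $x_0$. We obtain
$$
V(\delta)=2\int_{\ell_u}^{\ell_s}\frac{w_0-w(\ell)}{\Sigma(\ell)}\,\big(W(\ell)-\theta\big)\Big[1+\kappa\big(W(\ell)-\theta\big)\Big]d\ell+O(|\delta|^3), \tag{2.8}
$$
$$
\kappa=\frac{2C'(x_0)}{w_0\Sigma(x_0)}-\frac{w'(x_0)}{w_0^2}.
$$
Substitute $W(\ell)=\theta_c-z^2$. Odd powers of $z$ integrate to zero, so
$$
V(\delta)=V_0|\delta|^{3/2}+V_1|\delta|^{5/2}+O(|\delta|^3), \tag{2.9}
$$
with $V_1$ determined by (2.8).

For example, take $w=C=\cos x$ and put $\ell=\pi/2+z$. Then $\kappa=-1$, $g=\cos z-\theta$, and the fraction in (2.8) is $1+2z+2z^2+O(z^3)$. The integrals of $2z^2g$ and $g^2$ cancel to leading order. Hence $V=4(\sin z_0-z_0\cos z_0)+O(|\delta|^3)$ with $\cos z_0=\theta$, which gives $V_0=8\sqrt2/3$ and $V_1=V_0/20$.

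## 3. Residence and extinction times of noisy bumps

Let $\Theta_x(m)$ be the time taken by $dX=-(m+X^2)dt+\sqrt2\,dZ$ to reach $-\infty$ from $x\in(-\infty,\infty]$. Its moments obey Kac's recursion
$$
\mathbb E\Theta_x^k=k\int_{-\infty}^x\int_y^\infty e^{-m(z-y)-(z^3-y^3)/3}\;\mathbb E\Theta_z^{k-1}\,dz\,dy. \tag{3.1}
$$
Write $\mathcal T_x(m)=\mathbb E\Theta_x(m)$. Setting $z=y+t$ and integrating in $y$ gives
$$
\mathcal T_\infty(m)=\sqrt\pi\int_0^\infty e^{-mt-t^3/12}\frac{dt}{\sqrt t}=\pi^2\big[\mathrm{Ai}(-m)^2+\mathrm{Bi}(-m)^2\big],
$$
as in [10], and
$$
\mathcal T_0(m)=\frac{\sqrt\pi}2\int_0^\infty e^{-mt-t^3/12}\Big[1+\operatorname{erf}\big(\tfrac12t^{3/2}\big)\Big]\frac{dt}{\sqrt t}.
$$
Thus $\mathcal T_0\le\mathcal T_\infty\le2\mathcal T_0$. As $m\to\infty$, we have $\mathcal T_\infty\sim2\mathcal T_0\sim\pi/\sqrt m$. As $m\to-\infty$, both are asymptotic to $\pi|m|^{-1/2}e^{4|m|^{3/2}/3}$.

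**Theorem 1.** *Assume (H1)–(H3). Fix a sufficiently small $r>0$, and then a sufficiently small $s_0\ge0$. Let $u(0)=U_c+s_0\psi_e$, and let $\tau$ be the first time at which the $H^9$ distance from $u$ to $\mathcal B$ reaches $r$. Put $\iota=0$ if $s_0=0$ and $\iota=\infty$ otherwise. Let $t_*=t_\sigma\mathcal T_\iota(m)$, with $m$ given by (1.4). Then*
$$
\lim_{(\sigma,\delta)\to(0^+,0)}\mathbb E\tau/t_*=1.
$$
*If in addition $m\to m_0\in[-\infty,\infty]$, then $\tau/t_*$ converges in law, together with all its moments, as follows.*

| Regime | $m_0$ | Asymptotics of $t_*$ | Limit of $\tau/t_*$ |
|---|---|---|---|
| $\delta\gg\sigma^{4/3}$ | $+\infty$ | $\pi/\sqrt{AB\delta}$, halved if $s_0=0$ | $1$ |
| $\delta=O(\sigma^{4/3})$ | finite | $t_\sigma\mathcal T_\iota(m_0)$ | $\Theta_\iota(m_0)/\mathcal T_\iota(m_0)$ |
| $-\delta\gg\sigma^{4/3}$ | $-\infty$ | $\pi e^{V(\delta)/\sigma^2}/\sqrt{-AB\delta}$ | exponential, mean $1$ |

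The limit is joint. So for any prescribed relative error, the formula holds on a fixed interval of $\delta$ for all small $\sigma$. The proof occupies Sections 3.1–3.3.

### 3.1. Upper and lower amplitude equations

For functionals on $H^9$, write $[\Phi,\Psi]=\langle\nabla\Phi,C*\nabla\Psi\rangle$. The process $\mathcal W$ has trace class covariance in $H^9$. By Itô's formula, a functional $\Phi$ with bounded derivatives up to third order has drift $\mathcal G\Phi=\langle\nabla\Phi,b\rangle+O(\sigma^2)$ and variance rate $\sigma^2[\Phi,\Phi]$.

In this subsection, $o(1)$ denotes a quantity that is small when $|\delta|$ and the distance to $\mathcal B$ are small.

**Coordinates.** Define the position $\Delta(u)$ and the amplitude $\xi(u)$ by
$$
\psi=T_{-\Delta}u-U_\xi,\qquad\langle\varphi_o,\psi\rangle=\langle h_\xi,\psi\rangle=0. \tag{3.2}
$$
Such orthogonality conditions are standard for tracking patterns [11]. The essential choice here is the pair $(U_s,h_s)$ from (2.4).

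The maps $(\Delta,s,\delta)\mapsto T_\Delta U_s\in H^9$ and $T_\Delta h_s\in H^{-9}$ are $C^4$, as is $\Delta\mapsto T_\Delta\varphi_o\in H^{-9}$. At $U_c$ the Jacobian of (3.2) in $(\Delta,\xi)$ is $\operatorname{diag}(1,-1)$. So $\Delta$ and $\xi$ are $C^4$ near $U_c$. Translation extends them to a tube around $\mathcal B$, with bounded derivatives. Differentiating (3.2) and using parity gives
$$
\xi(U_s)=s,\qquad\nabla\xi(U_s)=p_s. \tag{3.3}
$$

To measure $\psi$, let $\Pi$ be the stable spectral projection of $\mathcal L$. Let $\Lambda$ be the squared norm of $\mathcal L+I:H^1\to H^9$, and put
$$
Q(\zeta)=\|\zeta\|^2+\Lambda\int_0^\infty\|e^{t\mathcal L}\Pi\zeta\|_1^2\,dt,\qquad N(u)=Q(\psi).
$$
Then $N$ is translation invariant and comparable to $\|\psi\|^2$. It is $C^4$, because $\|\psi\|=\|u-T_\Delta U_\xi\|$ and $u\mapsto\psi$ is $C^4$ into $H^1$. For $\zeta=\Pi\zeta$, the associated bilinear form satisfies
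$$
2Q(\zeta,\mathcal L\zeta)\le-\|\zeta\|^2+\|(\mathcal L+I)\zeta\|^2-\Lambda\|\zeta\|_1^2\le-\|\zeta\|^2. \tag{3.4}
$$

**The drift of $\xi$ is closed up to $O(N)$.** Put $G=\langle\nabla\xi,b\rangle-\beta(\xi)[\xi,\xi]$. The definition of $\beta$ gives $G(U_s)=0$. By (3.3), $\nabla^2\xi(U_s)[\partial_sU_s,\cdot]=\partial_sp_s$. Using the first identity in (2.5),
$$
\nabla G(U_s)=v\,\partial_sp_s+b'(U_s)^*p_s-\beta'(s)\langle p_s,C*p_s\rangle\,p_s .
$$
By the second identity in (2.5), this is a multiple of $p_s$. It annihilates $\partial_sU_s$, because $G$ vanishes along the curve. Since $\langle p_s,\partial_sU_s\rangle=1$, it must be zero. Taylor's formula and translation invariance now give
$$
|G|\le K_0N. \tag{3.5}
$$

**The remainder contracts under a tilted drift.** Put $\hat b=b-2\beta(\xi)\,C*\nabla\xi$ and $F=\langle\nabla N,\hat b\rangle$. Along the curve $U_s$ we have $\nabla N=0$, and $\hat b$ is tangent to the curve by (2.5). Hence $F$ and $\nabla F$ vanish there.

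At $\delta=0$ we have $\beta(0)=\beta'(0)=0$, so $\hat b(U_c)=0$ and $\hat b'(U_c)=\mathcal L$. Also $N(U_c+\zeta)=Q(\zeta)$ for small $\zeta=\Pi\zeta$. For such $\zeta$, (3.4) gives
$$
\tfrac12\nabla^2F(U_c)[\zeta,\zeta]=2Q(\zeta,\mathcal L\zeta)\le-\|\zeta\|^2 .
$$
By (3.2), $\|\psi-\Pi\psi\|=o(1)\|\psi\|$. Expanding $F$ about $U_\xi$ and using the continuity of $\nabla^2F$, we find $\gamma>0$ such that, near $\mathcal B$,
$$
F\le-\gamma N. \tag{3.6}
$$

**Two amplitudes.** Set $K=(K_0+1)/\gamma$, $\xi^\pm=\xi\pm KN$ and $\Gamma^\pm=[\xi^\pm,\xi^\pm]$. Then
$$
\Gamma^\pm=D+O\big(|\xi|+|\delta|+\sqrt N\big). \tag{3.7}
$$
Expanding the bracket gives the identity
$$
\langle\nabla\xi^\pm,b\rangle-\beta(\xi^\pm)\Gamma^\pm=G\pm KF-K^2\beta(\xi)[N,N]-\big(\beta(\xi^\pm)-\beta(\xi)\big)\Gamma^\pm .
$$
The last two terms are $o(1)N$, since $[N,N]=O(N)$ and both $\beta$ and $\beta'$ are $o(1)$. By (3.5) and (3.6), the right side is nonpositive for the upper sign and nonnegative for the lower sign. Adding the Itô correction, we obtain a constant $K_1$ such that, in a fixed tube around $\mathcal B$,
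$$
\mathcal G\xi^+\le\big(\beta(\xi^+)+K_1\sigma^2\big)\Gamma^+,\qquad\mathcal G\xi^-\ge\big(\beta(\xi^-)-K_1\sigma^2\big)\Gamma^-. \tag{3.8}
$$

These inequalities replace the formal amplitude equation. Their error is $O(\sigma^2)$ whatever the size of $\delta/\sigma^{4/3}$, so it contributes only a bounded term to the Arrhenius exponent.

We also record two cruder bounds. They follow from (2.6), (3.5), (3.6) and $\langle\nabla N,b\rangle=F+2\beta(\xi)[N,\xi]$:
$$
\langle\nabla\xi,b\rangle\le-c\,\xi^2+O(N+|\delta|),\qquad\langle\nabla N,b\rangle\le-\tfrac\gamma2N+O(\xi^4+\delta^2). \tag{3.9}
$$
Here and below, $c$ denotes a positive constant.

### 3.2. Scalar passage times

Fix $\rho>0$ so small that, for small $\delta$,
$$
D\beta(s)\le-A\delta+\tfrac12A|\delta|-\tfrac12Bs^2\qquad(|s|\le2\rho). \tag{3.10}
$$
On $[-\rho,2\rho]$ define $M_0^\pm=1$ and
$$
M_k^\pm(x)=k\int_{-\rho}^{2\rho}R^\pm(x,z)M_{k-1}^\pm(z)\,dz,
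$$
$$
R^\pm(x,z)=\frac2{D\sigma^2}\int_{-\rho}^{\min(x,z)}e^{\pm2K_1(z-y)}\exp\Big(\frac2{\sigma^2}\int_y^z\beta\Big)dy .
$$
For $k\ge1$ these functions are increasing, vanish at $-\rho$, and satisfy
$$
\tfrac{\sigma^2}2(M_k^\pm)''+(\beta\pm K_1\sigma^2)(M_k^\pm)'=-\tfrac kDM_{k-1}^\pm,\qquad\sup M_k^\pm\le k!\,(\sup M_1^\pm)^k. \tag{3.11}
$$

Let $(\sigma,\delta)\to(0,0)$ with $m\to m_0$, and let $\mu_k$ be the $k$th moment of the limit listed in Theorem 1. Suppose $x=O(\delta)$ if $\iota=0$, and $\liminf x>0$ if $\iota=\infty$. We claim that
$$
M_k^\pm(x)/t_*^k\to\mu_k,\qquad\sup M_k^\pm=O(t_*^k). \tag{3.12}
$$
The second statement follows from the first, applied with $k=1$ and $x=2\rho$, together with (3.11) and $\mathcal T_\infty\le2\mathcal T_0$.

In each rescaling below, the starting point $x$ tends to $\iota$. The factor $e^{\pm2K_1(z-y)}$ stays bounded and tends to $1$ locally uniformly.

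**Finite $m_0$.** Measure time in units of $t_\sigma$ and amplitude in units of $1/(Bt_\sigma)$. By (2.6), the integrand of $R^\pm$ converges to the exponential in (3.1) with $m=m_0$. By (3.10), it is bounded by a multiple of $\exp[K_2(z-y)-(z^3-y^3)/6]$ for some constant $K_2$. This is integrable over $y<z$. Dominated convergence and induction on $k$ give (3.12).

For infinite $m_0$, use the time unit $(AB|\delta|)^{-1/2}$ and the amplitude unit $(A|\delta|/B)^{1/2}$. Apart from the bounded factor, the kernel becomes
$$
\lambda\int^{\min(x,z)}\exp\Big(\lambda\int_y^z\hat\beta\Big)dy,\qquad\lambda=\frac{2(A|\delta|)^{3/2}}{D\sqrt B\,\sigma^2}\to\infty .
$$
Here $\hat\beta=D\beta/(A|\delta|)$ converges to $-\operatorname{sign}\delta-x^2$ in $C^2_{\rm loc}$.

**The case $m_0=+\infty$.** Now $\hat\beta\le-(1+x^2)/2$ and $\int_y^z(1+x^2)dx\ge(z-y)(1+z^2/4)$. So the kernel is $O(1/(1+z^2))$. It tends to $1/(1+z^2)$ for $z<x$ and to $0$ for $z>x$. By induction, the rescaled $M_k^\pm(x)$ tends to $(\pi/2+\arctan x)^k$, which is (3.12).

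**The case $m_0=-\infty$.** The function $E(y,z)=\int_y^z\hat\beta$, for $y\le z$, is maximal at the rescaled point $(s_-,s_+)$. There $\lambda E=V(\delta)/\sigma^2$ exactly. This point tends to $(-1,1)$, and the Hessian there tends to $-2I$.

By (3.10), $E\le\frac32(z-y)-\frac16(z^3-y^3)$. Hence $\iint e^E$ is bounded, and $E\le\max E-c$ outside any fixed neighborhood of $(-1,1)$. That exterior region contributes $O(\lambda e^{(\lambda-1)(\max E-c)})$, which is negligible.

Laplace's method gives the rescaled $M_1^\pm(x)\sim\pi e^{V/\sigma^2}$, uniformly in $x\ge-\frac12$. The same holds if the integral is restricted to $z\ge-\frac12$. Using this restriction for a lower bound and (3.11) for an upper bound, induction gives $M_k^\pm(x)\sim k!\,t_*^k$. This proves (3.12).

Finally, note that $t_*\to\infty$ in every case, and that $\log t_*=o(\sigma^{-2})$ because $V(\delta)\to0$.

### 3.3. Leaving the bottleneck

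Let $\tau_\rho$ be the exit time from $\mathcal N_\rho=\{|\xi|<\rho,\ N<\rho^3\}$. Take $\rho$ so small that Sections 3.1 and 3.2 apply, $K\rho^2<1$, and $D/2\le\Gamma^\pm\le2D$ on $\mathcal N_\rho$.

Initially $\xi=s_0+O(s_0^2+|\delta|)$ and $N=O(s_0^4+\delta^2)$. For small $s_0$ we therefore have $\xi\le\rho/2$ and $N\le\rho^3/2$ at time zero, and $\xi^\pm(0)$ are admissible starting points in (3.12). Define
$$
S^\pm_t=\frac1D\int_0^t\Gamma^\pm dt',\qquad Y^\pm_t=\sum_{j=0}^k\binom kj(S_t^\pm)^{k-j}M_j^\pm(\xi_t^\pm).
$$

**Upper bound.** By (3.8), (3.11) and monotonicity, $M_j^+(\xi^+)$ has drift at most $-j(\Gamma^+/D)M_{j-1}^+(\xi^+)$. The resulting bound on the drift of $Y^+$ telescopes to zero. So $Y^+$ is a nonnegative supermartingale up to $\tau_\rho$, and
$$
\mathbb E(S^+_{\tau_\rho})^k\le M_k^+(\xi^+(0))=(\mu_k+o(1))\,t_*^k. \tag{3.13}
$$
In particular, $\mathbb E\tau_\rho^k=O(t_*^k)$ for every $k$.

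**Direction of exit.** Let $\Phi$ be either $\xi/\rho$ or $N/\rho^3$. For small $\rho$, and then small $\delta$, (3.9) shows that $\langle\nabla\Phi,b\rangle\le-c$ on $\mathcal N_\rho\cap\{\Phi\ge\frac12\}$.

For a small fixed $\eta>0$, the drift of $e^{\eta\Phi/\sigma^2}$ is therefore nonpositive on that set. Elsewhere in $\mathcal N_\rho$ it is $O(\sigma^{-2}e^{\eta/(2\sigma^2)})$. Dynkin's formula gives
$$
\mathbb P\big(\Phi(u(\tau_\rho))=1\big)\le e^{-\eta/(2\sigma^2)}\big(1+O(\sigma^{-2}t_*)\big).
$$
Since $\log t_*=o(\sigma^{-2})$, it follows that
$$
\mathbb P\big(\xi(u(\tau_\rho))\ne-\rho\big)\le e^{-c/\sigma^2}. \tag{3.14}
$$

**Lower bound.** Stop at the earlier of $\tau_\rho$ and the time at which $\xi^-$ reaches $-\rho$. The stopped process $Y^-$ is a submartingale, dominated by $(2\tau_\rho+O(t_*))^k$.

Outside the event in (3.14), it stops at $\xi^-=-\rho$, because $\xi^-\le\xi$. There only the term $j=0$ survives. By the Cauchy–Schwarz inequality, the exceptional event contributes $o(t_*^k)$. Thus
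$$
\mathbb E(S^-_{\tau_\rho})^k\ge M_k^-(\xi^-(0))-o(t_*^k)=(\mu_k-o(1))\,t_*^k. \tag{3.15}
$$

**Removing the time change.** By (3.9), for a large constant $K_3$ and small $\rho$,
$$
\mathcal G(\xi+K_3N)\le-c(\xi^2+N)+O(|\delta|+\sigma^2).
$$
Since $\xi+K_3N$ is bounded, Dynkin's formula gives
$$
\mathbb E\int_0^{\tau_\rho}(\xi^2+N)\,dt=O\big(1+(|\delta|+\sigma^2)t_*\big)=o(t_*).
$$
By (3.7) and the Cauchy–Schwarz inequality, $\mathbb E|S^\pm_{\tau_\rho}-\tau_\rho|=o(t_*)$. All moments of these variables, divided by $t_*$, are bounded. So the same estimate holds in every $L^k$ norm. Together, (3.13) and (3.15) give
$$
\mathbb E\tau_\rho^k/t_*^k\to\mu_k .
$$

For small $\delta$, the set $\mathcal N_\rho$ contains a tube around $\mathcal B$ of radius $c\rho^{3/2}$ and lies in one of radius $O(\rho)$. For small $r$ we can thus choose admissible $\rho_1,\rho_2$ with $\tau_{\rho_1}\le\tau\le\tau_{\rho_2}$. Hence $\mathbb E\tau^k/t_*^k\to\mu_k$.

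The limiting moments satisfy $\mu_k\le k!\,2^k$, so they determine the law. Finally, $\mu_1=1$, and every sequence has a subsequence along which $m$ converges in $[-\infty,\infty]$. This proves Theorem 1. ∎

### 3.4. From the bottleneck to extinction

Let $f=H$, and let $T$ be the first time at which $u<\theta$ on the whole ring. Away from $\mathcal B$ we allow any continuous solution of (1.1), with $H(0)$ free to take values in $[0,1]$. Uniqueness there is not needed.

**Theorem 2.** *Assume (A), and let $u(0)=U_c+s_0\psi_e$ with $s_0\ge0$ small. Then $T/t_*$ has the limit laws of Theorem 1. For each $k$ and each sufficiently small $c_1>0$, the $k$th moment of $\min(T,e^{c_1/\sigma^2})/t_*$ has the same limit as that of $\tau/t_*$. In particular,*
$$
\mathbb E\min\big(T,e^{c_1/\sigma^2}\big)=(1+o(1))\,t_\sigma\mathcal T_\iota(m),
$$
*with $A,B,D$ given by (2.3).*

*Proof.* Clearly $T\ge\tau_\rho$. Suppose the exit occurs at $\xi=-\rho$. After a translation,
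$$
u(\tau_\rho)=U_c-\rho\psi_e+O(\rho^{3/2}+|\delta|)\quad\text{in }C^1 .
$$
Put $a_0=a_c-\rho/(2w_0)$ and $\eta=\frac12(\theta_c-W(2a_0))$. Then $\eta$ is positive and of order $\rho^2$.

At $\pm a_0$ the profile equals $\theta_c-\rho/2+O(\rho^{3/2}+|\delta|)$. It decreases in $|x|$ near the edges, and further out it lies below $\theta_c$ by a fixed amount. So for small $\rho$ and $\delta$,
$$
u(x,\tau_\rho)\le\theta-\eta/2\quad\text{for }|x|\ge a_0,\qquad W(2a_0)\le\theta-\eta .
$$

Let $\Xi(t)=\sigma\int_{\tau_\rho}^te^{-(t-t')}d\mathcal W(t')$ and $\tilde u=u-\Xi$, so that $\partial_t\tilde u=-\tilde u+w*H(u-\theta)$. On any time interval of fixed length starting at $\tau_\rho$, the Gaussian tail bound gives $|\Xi|\le\eta/4$ with probability at least $1-e^{-c/\sigma^2}$. We work on this event.

Suppose that at some time $\tilde u\le\theta-\eta/2$ on $\{|x|\ge a\}$, where $a\le a_0$. While the active set stays in $(-a,a)$, (2.2) bounds the input on $\{|x|\ge a\}$ by $\theta-\eta$. The inequality for $\tilde u$ then persists, and $u\le\theta-\eta/4$ there. By continuity, the active set cannot leave $(-a,a)$.

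The left side of (2.2) is $w_0$-Lipschitz in $x$. So the input is at most $\theta-3\eta/4$ on $\{|x|\ge a-\eta/(4w_0)\}$. As $\tilde u$ is bounded, after a fixed time the inequality $\tilde u\le\theta-\eta/2$ holds on this larger set. A fixed number of such steps gives $u<\theta$ everywhere.

Combining this with (3.14), we find a constant $t_1$ such that
$$
\mathbb P(\tau_\rho\le T\le\tau_\rho+t_1)\ge1-e^{-c/\sigma^2}.
$$
The limit laws follow, since $t_*\to\infty$. If $kc_1<c$, the exceptional event contributes $o(1)$ to the capped $k$th moment. Capping $\tau_\rho$ lowers its $k$th moment by at most $e^{-kc_1/\sigma^2}\,\mathbb E\tau_\rho^{2k}=o(1)$. ∎

### 3.5. The range of the quadratic amplitude equation

The mean predicted by (1.2) is $t_\sigma\mathcal T_\iota(AB\delta t_\sigma^2)$. By Theorem 1 it is asymptotically exact for $\delta\ge0$. For $\delta<0$, the asymptotics of $\mathcal T_\iota$ give
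$$
\frac{\mathbb E\tau}{t_\sigma\mathcal T_\iota(AB\delta t_\sigma^2)}=(1+o(1))\exp\Big(\frac{V(\delta)-V_0|\delta|^{3/2}}{\sigma^2}\Big).
$$
Let $f=H$ and $V_1\ne0$, as in the cosine example. By (2.9), **this ratio tends to one if and only if $|\delta|=o(\sigma^{4/5})$.**

With $\delta=\mu\varepsilon^2$, a nondegenerate passage problem on the time scale $1/\varepsilon$ requires $\sigma$ of order $\varepsilon^{3/2}$. The choice $\sigma=\varepsilon^{5/2}$ of [12] behaves differently.

- For $\mu>0$, noise has no effect at leading order.
- For $\mu=0$, the residence time has order $\varepsilon^{-5/3}$.
- For $\mu<0$, this scaling lies exactly where the quadratic equation starts to fail:
$$
\mathbb E\tau\sim\frac{\pi}{\varepsilon\sqrt{B|\mu|}}\exp\Big(\frac{V_0|\mu|^{3/2}}{\varepsilon^2}+V_1|\mu|^{5/2}\Big).
$$

## 4. Discussion

We have obtained the lifetime of a bump, with its prefactor and limit law, throughout a neighborhood of the saddle-node. The main step is (3.8). Coordinates adapted to the uphill path remove the first order effect of the stable modes, and a multiple of $N$ absorbs the second order effect. The resulting comparison stays accurate over exponentially long times.

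Several ingredients come from earlier work. The amplitude equation approach to bump extinction is due to Kilpatrick [12]. The scalar exponents, limit law and Airy function are found in [8, 10, 17]. The $3/2$ power in the barrier goes back to Dykman and Krivoglaz [6], and the Hamiltonian description of escape is classical [7].

For systems in higher dimensions, Berglund and Gentz gave pathwise reductions near bifurcations [2] and sharp rates at degenerate saddles of gradient systems [3]. Sharp rates for infinite dimensional gradient systems are treated in [5]. For non-reversible diffusions, the formula predicted by Bouchet and Reygner [4] was recently proved by Nectoux [16]. That result concerns finite dimensions, fixed nondegenerate critical points, and drifts with a smooth transverse decomposition. Theorem 1 needs no such decomposition, allows degenerate noise and a translation symmetry, and remains valid as the critical points merge and disappear. We know of no earlier result with this uniformity for a non-reversible field.

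The analysis is local in $\delta$, and we have not estimated the rate of convergence. For smooth firing rates we treat only the residence time, since the later fate of the bump depends on global dynamics. The cap in Theorem 2 excludes very long visits to other attractors, which our hypotheses do not rule out. Kernels with a corner, spatially rough noise and unbounded domains would need further work.
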